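# A Universe out of a Particle That Keeps Its Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guendelman and Portnoy described an elementary particle as a false vacuum bubble, held up by a gauge field in its wall and able to tunnel to an infinite universe. Their particle is stable only against spherical perturbations. We let the flux in the wall carry electric charge, and compute the second variation of the mass exactly, for all multipoles, in general relativity. In weak gravity we find a sharp condition for linear stability against all perturbations. We also find such stable particles at arbitrarily large surface redshift, again with a sharp threshold. With a Maxwell field, stability forbids spherical decay to a universe at fixed mass and charge. With a Born–Infeld field, an explicit family is stable at every multipole and is separated by a finite barrier from an inflating universe of the same mass and charge.

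## 1. Introduction

A false vacuum bubble can inflate behind a black hole horizon [1], and a small bubble may reach that state by tunneling [2,3]. Guendelman and Portnoy [4] observed that this matters most when the initial state is long lived. They obtained a static bubble by putting a monopole gauge field in the wall. Later versions use magnetic monopoles [5] or breathing bubbles [6]. In these works stability means a minimum of the radial potential.

A particle must also keep its shape. Aguirre and Johnson [7] found nonspherical instabilities of moving false vacuum bubbles. Yang, Bonga and Pan [8] showed that walls of positive density and pressure warp at short wavelengths, and the wall of [4] is of this kind (Section 5). Pitre, Schneider and Poisson [9] found neutral fluid shells unstable at every multipole $l\ge2$ they sampled. Macedo and Pani [10] found a numerical stability window for shells of zero surface density. Those shells violate the dominant energy condition, and at high redshift they need $dp/d\sigma\gg1$.

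Charge can put a wall under tension, and the radial stability of charged shells is known [11]. But Dirac's charged membrane has a quadrupole instability of Rayleigh's type [12]. We use the idea of Davidson and Guendelman [13], mentioned in [4], that the gauge field in the wall defines an electric current. The field that resists compression of the wall then also resists rearrangement of its charge.

Section 2 gives the stability condition in flat space. Section 3 derives the exact mass formula, Section 4 proves stability with gravity, and Section 5 treats the decay. To our knowledge, these are the first self-gravitating thin shells obeying the dominant energy condition that are shown to be linearly stable at all multipoles.

## 2. Charged particle-like membranes in flat space-time

The wall encloses vacuum energy $\rho>0$. Its action is

$$S=-\int\left(\sigma_0+\tfrac14F_{\alpha\beta}F^{\alpha\beta}\right)d\mathrm{vol}+e_0\int \mathsf A\wedge F, \tag{1}$$

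where $F$ is the field strength in the wall and $\mathsf A$ is a bulk gauge potential. Write $F_{\alpha\beta}F^{\alpha\beta}=2n^2$. The wall is a perfect fluid with conserved density $n$, energy density $\sigma=\sigma_0+n^2/2$ and tension $T=\sigma_0-n^2/2$. The last term of (1) has no stress tensor and gives a charge density $e_0n$. For a sphere of radius $r$,

$$\sigma=\sigma_0+\frac{\sigma_1}{r^4},\qquad T=\sigma_0-\frac{\sigma_1}{r^4},\qquad K\equiv\sigma-T,\qquad \mu\equiv4\pi r^2\sigma . \tag{2}$$

We take $\sigma_0,\sigma_1>0$, so the dominant energy condition holds and the sound speed is one. The total charge is $Q$. The model of [4] has $Q=0$.

The bulk field obeys Born–Infeld theory. In terms of the displacement $D$, in Gaussian units, its electric energy density is

$$\varepsilon=\frac{D_0^2}{4\pi}(\gamma-1),\qquad \gamma=\sqrt{1+D^2/D_0^2},\qquad E=\frac D\gamma,\qquad \frac{dE}{dD}=\gamma^{-3}. \tag{3}$$

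Outside, $D=Q/r^2$ and $\gamma^2=1+r_0^4/r^4$ with $r_0^2=Q/D_0$. Maxwell theory is the case $r_0=0$. In formulas applied to the interior we read $Q=E=0$, $\gamma=1$, $\varepsilon=\rho$.

Let $W(r)=\int_r^\infty4\pi x^2\varepsilon\,dx$. The static mass $\mu+\frac{4\pi}3\rho r^3+W$ is strictly convex, and its minimum $r=R$ satisfies

$$\varepsilon(R)-\rho=2T/R . \tag{4}$$

Let $Y$ be a spherical harmonic of unit mean square, and put $L=l(l+1)$, $\lambda=L-2$. Perturb the radius to $R(1+pY)$, the flux density to $n(1+\nu Y)$, and $r^2D_r$ by $e(r)Y$. Subscripts $\pm$ denote the outer and inner faces of the wall. The second order energy, derived below as the $G\to0$ limit of the exact formula (23), is

$$\mathcal E^0_l=\frac12\int_0^\infty\left(\frac{e^2}{\gamma^3r^2}+\frac{e'^2}{\gamma L}\right)dr+2\pi R^2(T\lambda p^2+K\nu^2)-REp\,(e_+-Qp), \tag{5}$$

with $e_-=e_+-Q(\nu+2p)$. In wall terms, $E$, $\varepsilon$ and $\gamma$ take their values just outside the wall.

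At fixed $e_\pm$ the first term has minimum $(e_-^2/l+e_+^2/c_l)/2R$. For a Maxwell field the minimizers are $r^{l+1}$ and $r^{-l}$, so $c_l=l+1$. Comparing integrands gives $l+1\le c_l\le\gamma^3(l+1)$ in general. Define

$$\kappa=\frac{4\pi KR^3}{Q^2},\qquad t=\frac{4\pi TR^3}{Q^2}=\frac{1-\rho/\varepsilon}{2(1+\gamma)} .$$

Minimizing over $e_\pm$ and $\nu$ leaves

$$\frac{Q^2p^2}{2R\gamma}\left(\gamma t\lambda-\frac{dk}{d+k}\right),\qquad d=\frac{c_l}\gamma-2,\quad k=2+\frac{l+1/\kappa}\gamma . \tag{6}$$

The fraction $dk/(d+k)$ increases with $d$ and $k$. For $l\ge2$ we have $d\le(3\gamma^2-2)(l-1)$ and $k\le(3\gamma^2-2)(l+2+1/\kappa)$. Hence

$$\frac1\lambda\,\frac{dk}{d+k}\le(3\gamma^2-2)\,\frac{1+1/(\kappa(l+2))}{2l+1+1/\kappa},$$

and the right side is largest at $l=2$. Since $\gamma t\ge(1-\rho/\varepsilon)/4$, all multipoles $l\geq2$ have positive energy if

$$1-\frac\rho\varepsilon>\left(1+\frac{3r_0^4}{R^4}\right)\frac{1+4\kappa}{1+5\kappa}. \tag{7}$$

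For a Maxwell field every step is an equality at $l=2$. The condition is then also necessary, and reads

$$\frac{8\pi\rho R^4}{Q^2}<\frac{\kappa}{1+5\kappa}. \tag{8}$$

Both ingredients are needed. A conducting wall ($\kappa\to0$) fails (8), and a neutral wall has $T<0$ by (4).

Under (7) the positivity is uniform:

$$\mathcal E^0_l\ge c\,[\lambda p^2+\nu^2+(e_-^2+e_+^2)/l],$$

with $c>0$ independent of $l$. Indeed $T>0$, and the only indefinite term, $pe_+$, is at most $\sqrt{l/\lambda}$ times the bracket. This covers large $l$, and finitely many positive definite forms remain.

## 3. The effect of gravity: the mass of a deformed particle

On each side the metric is $-f\,dt^2+dr^2/f+r^2d\Omega^2$, with

$$f=1-\frac{2Gm}r,\qquad m_-=\tfrac{4\pi}3\rho r^3,\qquad m_+=M-W(r). \tag{9}$$

Thus $f_-=1-\chi^2r^2$ with $\chi^2=8\pi G\rho/3$. By a particle we mean a static solution with a regular center and no horizon. Put $s_\pm=\sqrt{f_\pm}$ and $g_\pm=r(\sqrt{f_\pm})'$ at $r=R$. Israel's conditions [14] are

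$$s_--s_+=4\pi GR\sigma,\qquad (s_-+g_-)-(s_++g_+)=8\pi GRT . \tag{10}$$

They say that $M=M_1(R)$ and $M_1'(R)=0$, where

$$M_{1,2}(r)=\tfrac{4\pi}3\rho r^3+W-\frac{G\mu^2}{2r}\pm\mu\sqrt{f_-}. \tag{11}$$

**The criterion.** Consider perturbed initial data with the same total flux. They are smooth on each side of the wall and have the usual Regge–Teitelboim fall-off. Let $\mathcal E$ be the second order change of the ADM mass. We call the particle *stable* if $\mathcal E>0$ for every perturbation other than a change of coordinates or gauge, translations included.

This is the canonical energy criterion [15,16]. The Hamiltonian is the ADM mass plus constraints, also in the presence of a fluid shell [17]. Its second variation about a static solution is the time-independent Hamiltonian of the linearized equations, so $\mathcal E$ is conserved. A growing mode has $\mathcal E\to0$ as $t\to-\infty$, and hence $\mathcal E=0$. A stable particle therefore has no growing mode.

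We use a slice that is maximal to first order and has no kink at the wall. It can always be reached. A time displacement $\alpha$ changes the mean curvature by a multiple of $\nabla\cdot(|g_{tt}|\nabla\alpha)$, and this operator is uniformly elliptic on $\mathbb R^3$.

On this slice the scalar curvature $\mathcal R$ is $16\pi G$ times the electric and vacuum energy density, plus positive quadratic terms in the extrinsic curvature and the magnetic field. To second order, the mean curvature of the wall within the slice jumps by

$$H_--H_+=8\pi G\left(\sigma+\tfrac12\sigma v_\perp^2+\tfrac12Kv_\parallel^2\right). \tag{12}$$

Here $\sigma$ is evaluated on the flux per unit area in the slice, and $v_\perp,v_\parallel$ are the normal and tangential velocities of the fluid. These kinetic terms will all increase the mass. We collect them in a nonnegative quantity $\mathcal E_*$.

**The bulk.** Foliate each side by spheres of area $4\pi r^2$, separated by distance $N\,dr$, with the wall as a leaf. Let $R_S$ be the scalar curvature of a leaf and $\mathring k$ its trace-free second fundamental form. The function $\phi=rNH/2-1$ has zero mean on each leaf, and

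$$\partial_rH=-\Delta N-\tfrac12N\left(\mathcal R-R_S+|\mathring k|^2+\tfrac32H^2\right).$$

With $\oint R_S=8\pi$, this gives Geroch's identity [18] for the Hawking mass $Gm_H=\frac r2(1-\frac1{16\pi}\oint H^2)$:

$$G\,m_H'=\frac1{16\pi}\oint\left[rH\Delta N+(1+\phi)(\mathcal R+|\mathring k|^2)-\phi\left(R_S-\tfrac12H^2\right)\right]. \tag{13}$$

The mean of the normal displacement $D_\perp$ is exactly $Q/r^2$. Therefore $(m_H-m)'$ is quadratic in the first order perturbation. Odd parity perturbations enter only through $|\mathring k|^2$ and $D_\parallel^2$, and we add them to $\mathcal E_*$.

For an even parity harmonic with $l\ge1$, take the leaf metric $r^2(1+2bY)d\Omega^2$ and

$$N=f^{-1/2}(1+aY),\qquad H=\frac{2\sqrt f}r(1+jY),\qquad r^2D_\perp=Q+yY. \tag{14}$$

Then $\phi=(a+j)Y$ and $R_S=2(1+\lambda bY)/r^2$. If the angular shift is $B\nabla Y$, then $a+j=rb'+rLB/2$ and $\langle|\mathring k|^2\rangle=fL\lambda B^2/2$, where brackets denote leaf averages. Gauss's law fixes $D_\parallel$. The contribution to $(m_H-m)'$ is

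$$\begin{aligned}I={}&\frac1G\left[-\frac L2aj+\frac{\lambda f}{2L}(a+j-rb')^2-(a+j)\left(\frac\lambda2b-fj\right)\right]\\&+(a+j)Ey+\frac{y^2}{2\gamma^3r^2}+\frac f{2\gamma L}\left(y'+\frac{2Q}r(a+j)\right)^2 .\end{aligned} \tag{15}$$

The linearized constraint is

$$\Lambda a+\lambda b=2GEy+2rfj'+(4f+rf')j,\qquad \Lambda\equiv L-2f+rf' . \tag{16}$$

Inside, $\Lambda=\lambda$. Outside, $(r\Lambda)'=\lambda+4GEQ$, so $\Lambda>\lambda$ everywhere if this holds at the wall. It does in both regimes of Section 4.

With $\omega=rf'/2f$, define

$$\eta=\frac{2fj}\Lambda,\qquad Z=b-\eta,\qquad e=y+2Q\eta,\qquad A=a-(r\eta)'+\omega\eta . \tag{17}$$

Here $r\eta$ is the displacement from a leaf of constant mean curvature, and $Z,e$ are essentially Moncrief's invariants [15]. Equation (16) becomes $\Lambda A=-\lambda Z+2GEe$.

Substitute (17) in (15), using $a+j=A+r\eta'+L\eta/2f$, $E'=-2Q/\gamma^3r^3$ and the formula for $(r\Lambda)'$. The terms containing $\eta$ form a total derivative:

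$$I+\left(\frac{rfj^2}{2G}\right)'=\mathcal Q+\mathcal C', \tag{18}$$

$$2\mathcal Q=\frac{\Lambda A^2}G+\frac{\lambda f}{GL}(A-rZ')^2+\frac{e^2}{\gamma^3r^2}+\frac f{\gamma L}\left(e'+\frac{2QA}r\right)^2, \tag{19}$$

$$\mathcal C=\frac r{4G}\left(\omega\Lambda\eta^2-2\lambda Z\eta-\lambda\eta^2\right)+rE\eta\,(e-Q\eta). \tag{20}$$

The term $\mathcal C$ vanishes at the center and at infinity. For the interior dipole $\Lambda=0$, and (16) gives $j\propto r^{-2}f^{-1/2}$. Regularity forces $j=0$, and (18) then holds with $\eta=0$.

**The wall.** Put $p=\eta_+/s_+$, $h=\eta_-/s_-$, $\theta=p-h$ and $\delta n/n=\nu Y$. Equation (12), continuity of the wall's curvature, and Gauss's law give

$$\begin{gathered}\lambda\theta=-(\Lambda_+-\lambda)p-8\pi GRK\nu,\\ Z_-=Z_++s_+p-s_-h,\qquad e_-=e_+-Q(\nu+2s_+p).\end{gathered} \tag{21}$$

The condition on $Z$ is not needed for $l=1$. Conversely, data obeying (21) define a perturbation through (17).

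The left side of (18) is the contribution to $(\bar m-m)'$, where $G\bar m=\frac r2(1-r^2\langle H\rangle^2/4)$. Apart from kinetic terms, the average of (12) is

$$\sqrt{1-2G\bar m_-/r}-\sqrt{1-2G\bar m_+/r}=4\pi Gr\left(\sigma(r)+\tfrac12K\textstyle\sum\nu^2\right).$$

Integrate (18) on both sides of the wall and insert the results here. If the area radius of the wall changes by $\delta r$, then

$$\mathcal E=\tfrac12M_1''(R)\,\delta r^2+\sum\mathcal E_l+\mathcal E_*, \tag{22}$$

where the sum runs over harmonics. Each $\mathcal E_l/s_+$ consists of two bulk integrals and the wall terms $\mathcal C_-/s_--\mathcal C_+/s_++2\pi R^2K\nu^2$. Using (21) and the second of (10), we find

$$\boxed{\begin{aligned}\frac{\mathcal E_l}{s_+}={}&\frac1{s_-}\int_0^R\mathcal Q\,dr+\frac1{s_+}\int_R^\infty\mathcal Q\,dr+2\pi R^2\left[T\lambda h^2+K\nu(\nu+g_+p)\right]\\&-REp\,(e_+-Qs_+p)+\frac{R\lambda\theta}{4G}\left(2Z_++s_+\theta-g_+h\right).\end{aligned}} \tag{23}$$

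This formula is exact in $G$. It has two immediate consequences.

First, take $p=1$, $\nu=0$ and $Z=e=0$ outside, with $rZ,e\propto r^{l+1}$ inside. Then $\mathcal E_l/s_+=2\pi R^2T\lambda+O(l)$. So *stability requires $T\ge0$*, in agreement with [8].

Second, for $l=1$, (21) gives $p=-\zeta\nu$ with $\zeta=8\pi GRK/\Lambda_+$. Dropping the exterior integral,

$$\frac{\mathcal E_1}{s_+}\ge\frac{s_-e_-^2}{2R}+RE\zeta\nu e_-+\left[2\pi R^2K(1-g_+\zeta)+REQ\zeta(1-s_+\zeta)\right]\nu^2 .$$

Since $R^2E\le Q$, the dipole is stable if

$$g_+\zeta<1,\qquad \left(s_++\frac1{2s_-}\right)\zeta<1. \tag{24}$$

## 4. Stable "particle-like" solutions in weak and strong gravity

For $l\ge2$ put $\psi=\sqrt{\lambda/G}\;rZ$ and

$$\mathcal N=\lambda p^2+\nu^2+(\psi_-^2+\psi_+^2+e_-^2+e_+^2)/l .$$

All error bounds stated in terms of $\mathcal N$ are uniform in $l$.

### Weak gravity

Fix a flat solution obeying (7) and turn on $G$. The nondegenerate minimum of $M_1$ moves by $O(G)$. We have $\Lambda_+-\lambda=8\pi GR(3K+T)+O(G^2)$, so $0<\zeta<1/3$ for small $G$. This settles $l=0$ and $l=1$.

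For $l\ge2$ the constraint gives

$$\sqrt{\lambda/G}\,A=-\psi/r+O(\sqrt G)(|\psi|+|e|)/r .$$

Hence, uniformly in $r$ and $l$,

$$2\mathcal Q=\left(1+O(\sqrt G)\right)\left(\frac{\psi^2}{r^2}+\frac{\psi'^2}L+\frac{e^2}{\gamma^3r^2}+\frac{e'^2}{\gamma L}\right).$$

By (21), $\lambda\theta=O(G)(|p|+|\nu|)$. Also $Z_+=\sqrt{G/\lambda}\,\psi_+/R$ and $g_+=O(G)$. So the last term of (23) is $O(\sqrt G)\mathcal N$. After minimizing the integrals at fixed wall data,

$$\mathcal E_l=\mathcal E_l^0+\frac1{2R}\left(\frac{\psi_-^2}l+\frac{\psi_+^2}{l+1}\right)+O(\sqrt G)\,\mathcal N . \tag{25}$$

The uniform bound of Section 2 makes this positive for all $l\ge2$ at once. If (8) is strictly reversed, the flat quadrupole minimizer with $\psi_+=0$ makes it negative.

**Result 1.** *If (7) holds, the particle is stable against all perturbations for all sufficiently small $G$. For a Maxwell field the threshold (8) is sharp.*

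### Arbitrarily large redshift

Take a Maxwell field and units $G=R=1$. Fix any $s=s_+\in(0,1)$ and put $u=1-s$. Constants below may depend on $s$. We use two small parameters, $\tau=1-s-g_+$ and $\varrho=1-s_-$. Equations (9) and (10) give

$$\begin{gathered}M=u+s\tau,\qquad Q^2=u^2+2s\tau,\qquad \Lambda_+=\lambda+2u(1+2s)-2s\tau,\\ 4\pi\sigma=u-\varrho,\qquad 8\pi T=\tau-3\varrho+O(\varrho^2).\end{gathered} \tag{26}$$

These determine positive $\sigma_0$ and $\sigma_1$. At $\tau=\varrho=0$ we have $M_1''=s\mu''>0$ and $\zeta=1/(1+2s)$, so (24) holds. By continuity $l=0,1$ are stable nearby.

For $l\ge2$ let $J=2l+1$ and $V=(\psi,e)$. Equation (19) becomes

$$2\mathcal Q=\frac fL\left|V'+\frac{\mathcal AV}r\right|^2+\frac{V\cdot(1+\mathcal A)V}{r^2},\qquad \mathcal A=\frac1\Lambda\left[\frac{4Q^2}{r^2}-\frac1r\begin{pmatrix}6M&2Q\sqrt\lambda\\2Q\sqrt\lambda&0\end{pmatrix}\right], \tag{27}$$

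with $\mathcal A=0$ inside. The eigenvectors of $\mathcal A$ do not depend on $r$. Its eigenvalues are $\alpha_i=-q_i/(\lambda r+q_i)$, where $q_{1,2}=3M\pm\sqrt{9M^2+4\lambda Q^2}$.

At $M=Q$ these eigenvalues lie in $[-2/3,1]$. Nearby, (27) is therefore uniformly equivalent to $|V'|^2/L+|V|^2/r^2$, and its parameter derivatives are bounded by a constant times this expression. It follows that the minima at fixed wall data are smooth in $(\tau,\varrho)$, with derivatives bounded by $C|V_\pm|^2/l$.

Write the minima of $s_\mp^{-1}\int2\mathcal Q$ as $y_0|V_-|^2$ and $V_+\cdot\mathcal YV_+$, where $\mathcal Y$ has eigenvalues $y_1,y_2>0$. For the first exterior component, completing the square gives $y_1=\Pi(1)/s$, where

$$-\Pi'+\frac{2\alpha_1\Pi}r+\frac{L\Pi^2}f=\frac{1+\alpha_1}{r^2}. \tag{28}$$

Put $x=Q/r$ and $M=Q(1-\delta)$. Then $f=(1-x)^2+2\delta x$ and $q_1=2Q(l+2)(1-3\delta/J)+O(\delta^2)$. Substitution shows that, to first order,

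$$\Pi=\frac1{(l+1)r}\left[1-x+\frac{\delta\, x}J\left(\frac{2l}{1-x}-\frac{l-3}{l+1}\right)\right].$$

From (26), $Q=u+s\tau/u$ and $Q\delta=s^2\tau/u$ to this order. Inside, it suffices to evaluate the integral on the unperturbed minimizer $r^{l+1}$. Thus, to first order,

$$y_0=\frac1l\left(1+\frac\varrho{2l+3}\right),\qquad y_1=\frac1{l+1}-\frac\tau u\,\frac{l+1+(l-3)s}{(l+1)^2J}. \tag{29}$$

The minimized form $\mathcal F=4\mathcal E_l/s$ is

$$\begin{aligned}\mathcal F={}&2y_0(\lambda Z_-^2+e_-^2)+2V_+\cdot\mathcal YV_++8\pi T\lambda h^2+8\pi K\nu(\nu+g_+p)\\&-4Qp\,(e_+-Qsp)+\lambda\theta\,(2Z_++s\theta-g_+h).\end{aligned} \tag{30}$$

Consider first $\tau=\varrho=0$. Decompose along the eigenvectors of $\mathcal A$:

$$Z_\pm=v_\pm+w_\pm,\qquad e_\pm=(l-1)v_\pm-(l+2)w_\pm .$$

Then $|V|^2=J[(l-1)v^2+(l+2)w^2]$. The conditions (21) become $\lambda\theta=-2u[(1+2s)p+\nu]$ and

$$v_-=v_+-\frac{l+1}J\left(up-\frac{l+2}2\theta\right),\qquad w_-=w_+-\frac lJ\left(up+\frac{l-1}2\theta\right).$$

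Eliminate $v_+$ and $w_-$ from (30). The terms linear in $v_-$ and $w_+$ cancel. The leftover combination $2u^2(1+2s)p^2+u\lambda p\theta+2u^2\nu p$ vanishes by the equation for $\theta$. We obtain

$$\mathcal F_0=2u\nu^2+\frac{2(l-1)J^2}L\,v_-^2+2J(l+2)\left(\frac1l+y_2\right)w_+^2 . \tag{31}$$

There is one null direction for each harmonic. It reflects the Majumdar–Papapetrou balance of electric and gravitational forces [19]. Put $\Lambda_1=l+2s$ and $\Lambda_2=l+1-2s$. The null vector with $p=1$ has

$$\nu=v_-=w_+=0,\qquad h=\frac{\Lambda_1\Lambda_2}\lambda,\qquad v_+=\frac{(l+1)u\Lambda_1}{(l-1)J},\qquad w_-=-\frac{lu\Lambda_2}{(l+2)J}.$$

Differentiate (30) on this vector, holding $Z_+,e_+,p,\nu$ fixed. Equations (21), (26) and (29) give

$$\begin{aligned}\partial_\tau\mathcal F={}&\frac{8s}l\left(Z_--\frac{se_-}u\right)+2J(l-1)v_+^2\,\partial_\tau y_1+\lambda h\\&-\frac{4se_+}u+8s^2+4sZ_++2s(2\theta-u)=\Lambda_2^2P_l,\\ \partial_\varrho\mathcal F={}&-3\lambda h^2+\frac{4\lambda Z_-h}l+\frac{2(\lambda Z_-^2+e_-^2)}{l(2l+3)}=-\Lambda_2^2\tilde P_l,\end{aligned}$$

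where

$$P_l=\frac{l-2}{l-1}\left(1-\frac{2u}J\right)^2+\frac4J-\frac{4u+2u^2}{J^2}, \tag{32}$$

$$\tilde P_l=\frac{3\Lambda_1^2}\lambda+\frac{4u\Lambda_1}{(l+2)J}-\frac{2lu^2}{(l+2)J(2l+3)}. \tag{33}$$

The quadrupole is again the worst case. We have $P_2=\frac45-\frac{4u+2u^2}{25}$ and $P_3=\frac{15}{14}-\frac{18u}{49}>P_2$. For $l\ge4$, the first two terms of (32) add up to at least $\frac{l-2}{l-1}+\frac4{(l-1)J}>\frac45$, so $P_l>P_2$.

Likewise $\tilde P_2=3(1+s)^2+\frac25u(1+s)-\frac{u^2}{35}$. For $l\ge3$, the bounds $\Lambda_1\le l(1+s)$ and $l^2\le\lambda$ give $\tilde P_l\le3(1+s)^2+\frac{12}{35}u(1+s)<\tilde P_2$.

Now let $\tau\to0^+$ with $3\varrho/\tau\to\xi<3P_2/\tilde P_2$. Use the coordinates $p,\nu,v_-,w_+$ defined at $\tau=\varrho=0$, and put $\mathcal N'=\nu^2+l(v_-^2+w_+^2)$. Then $\mathcal N$ is uniformly equivalent to $\lambda p^2+\mathcal N'$. The first two parameter derivatives of (30) are bounded by $C\mathcal N$. Using (31) and $\Lambda_2^2\ge\lambda/4$,

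$$\mathcal F\ge(c-C\tau)\,\mathcal N'-C\tau|p|\sqrt{\lambda\mathcal N'}+(c\tau-C\tau^2)\,\lambda p^2 ,$$

with $c,C>0$ independent of $l$. This is positive definite for small $\tau$. If $\xi>3P_2/\tilde P_2$, the quadrupole null vector acquires negative energy instead. Finally, $Q^2-M^2=s^2(2\tau-\tau^2)$ and $3\varrho\simeq4\pi\rho$, which expresses $\xi$ in physical terms.

**Result 2.** *Fix any surface redshift $1/s-1>0$, put $u=1-s$, and fix $\xi=8\pi\rho R^4s^2/(Q^2-GM^2)>0$. For all sufficiently small $G(Q^2-GM^2)/R^2>0$, the Einstein–Maxwell particle is stable against all perturbations if*

$$\xi<\frac{21\,(10-2u-u^2)}{5\,(210-196u+45u^2)} . \tag{34}$$

*If the inequality is strictly reversed, a quadrupole deformation lowers the mass.*

As $u\to0$ the bound tends to $1/5$, which agrees with (8) for $\kappa\to\infty$. At infinite redshift it tends to $147/295$.

## 5. The effective potential and tunneling to an infinite universe

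For spherical motion let $\beta_\pm$ be the outward normal derivatives of $r$. Israel's condition $\beta_--\beta_+=G\mu/r$, with $\beta_\pm^2=f_\pm+\dot r^2$, gives

$$\beta_\pm=\frac{M-W-\frac{4\pi}3\rho r^3}\mu\mp\frac{G\mu}{2r},\qquad \dot r^2+(f_--\beta_-^2)=0 . \tag{35}$$

The forbidden region consists of the radii $r<1/\chi$ with $M_2(r)<M<M_1(r)$.

Consider first a Maxwell field. Equation (10) reads

$$8\pi GRT=\left(2s_--\frac1{s_-}\right)-\frac{1-GM/R}{s_+}. \tag{36}$$

The bracket is less than one. If $Q^2\le GM^2$, the absence of horizons gives $R>GM$, and then $s_+\le1-GM/R$. Hence $T<0$ and the particle is not stable. This includes the neutral particles of [4].

A stable particle therefore has $Q^2>GM^2$, and $f_+>0$ for all $r$. In any spherical configuration with these values of $M$ and $Q$, the gradient of $r$ is spacelike throughout the exterior. It points outward at infinity, and so everywhere. Thus $\beta_->\beta_+>0$, and (35) gives $\frac{4\pi}3\rho r^3<M$ and $f_->f_+>0$. The false vacuum stays inside one static patch and cannot inflate.

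A Born–Infeld field avoids this obstruction because its self-energy is finite:

$$W(0)=\frac{Q^2}{r_0}\int_0^\infty\left(\sqrt{1+x^4}-x^2\right)dx<\frac{\sqrt2\,Q^2}{r_0}.$$

Here we bounded the integrand by $\min(1,1/2x^2)$. At $G=0$ we have $M>4\pi R^2K=\kappa Q^2/R$. So $M>W(0)$ for small $G$ if

$$\kappa\ge\sqrt2\,R/r_0 . \tag{37}$$

Then $rf_+$ is negative at $r=0$, and its derivative is at least $1-2GQ^2/r_0^2>0$. The continued exterior geometry has a single horizon $r_h=O(G)$, as in the Schwarzschild case. The particle itself has none, since $r_h<R$.

It remains to locate the barrier. Assume (7) and (37), and first set $G=0$. Convexity gives $M_1>M$ for $r>R$. Condition (7) implies $R>r_0$, so $4\pi r^3\varepsilon=Q^2/[r(1+\gamma)]$ decreases for $r\ge R$. Using (4), for $r\ge R$,

$$r^3\frac d{dr}\frac{M_2-M}{r^2}=\frac{4\pi}3\rho r^3+\frac{16\pi\sigma_1}{r^2}+2(M-W)-4\pi r^3\varepsilon>8\pi R^2K .$$

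The function $M_2-M$ is negative at $R$ and positive at large $r$. It therefore has exactly one zero $r_2>R$, and that zero is simple.

These properties persist for small $G$ on any fixed bounded interval, where $M_{1,2}$ converge together with two derivatives. At large $r$, (35) gives $\beta_-/r\to-\rho/3\sigma_0+2\pi G\sigma_0$, uniformly for small $G$. So $\beta_-<-1$ and $\dot r^2>0$ beyond a fixed radius. The only barrier above $R$ is thus $(R,r_2)$, and a wall released at $r_2$ expands forever.

At $r_2$ both $\beta_-$ and $\beta_+$ are negative. The interior is more than half of the de Sitter three-sphere, and it is joined to the original asymptotic region through a throat of radius $r_h$. Light crosses only an angle $\pi/2$ of that sphere in the whole future. A region around its center is therefore never reached by the wall, and inflates without bound. This is a child universe in the sense of [1].

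**Result 3.** *With a Maxwell field, no stable particle has a spherical inflating configuration of the same mass and charge. With a Born–Infeld field obeying (7) and (37), and for small $G$, the particle is stable against all perturbations and is separated from such a configuration by a single finite barrier.*

For example, take $R=3r_0$, $\kappa=5$ and $\rho=\varepsilon/10$. Then (7) reads $\frac9{10}>\frac{28}{27}\cdot\frac{21}{26}$, and (37) reads $5\ge3\sqrt2$. Both hold. Equations (2) and (4) fix positive $\sigma_0$ and $\sigma_1$.

A decay rate requires a prescription for tunneling in quantum gravity. In the Hamiltonian WKB prescription of [3], with the sign that suppresses the process, the probability is $e^{-\mathcal B}$ with

$$\mathcal B=\frac\pi G\left(\chi^{-2}-r_h^2\right)-\frac2G\int_R^{r_2}r\left[\arccos\frac{\beta_+}{\sqrt{f_+}}-\arccos\frac{\beta_-}{\sqrt{f_-}}\right]dr . \tag{38}$$

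The first term comes from the part of the final geometry where $r$ decreases outward, from $1/\chi$ to $r_h$. The integral is bounded as $G\to0$. So $\mathcal B$ is finite, with leading value $3/(8G^2\rho)$.

## 6. Discussion and open problems

Coupling the flux in the wall to a bulk field extends the radial stability of [4] to all gravitational, electromagnetic and wall perturbations. With a Born–Infeld field, the channel to an infinite universe survives. Several questions remain.

1. The stability proved here is linear and assumes a thin wall. Nonlinear stability and finite thickness are not treated.

2. Results 1–3 are classical. The exponent (38) depends on the prescription of [2,3], whose validity is disputed [20]. Other quantum channels, such as fission or collapse to a black hole, may be much faster. We do not claim that universe formation dominates.

3. Formula (23) holds at any field strength, but we have found its sign only in weak gravity and near extremality. The full stability boundary between these regimes is open.

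4. The high redshift particles of Result 2 show that a thin shell need not destabilize a very compact object. By Result 3 they cannot decay spherically to a universe. We do not know whether Born–Infeld particles of comparable redshift can be stable and still do so.
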